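\documentclass{scrartcl}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\bbbr}{{\mathbb R}}
\newcommand{\Idx}{{\mathcal I}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\HH}{{\mathcal H}^2}
\newcommand{\Ord}{{\mathcal O}}
\newcommand{\Csp}{C_{\rm sp}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\sons}{sons}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\out}{out}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
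\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\emph{Proof.}}{\strut\hfill $\Box$\medskip}

\title{Triangular factorization and inversion of $\HH$-matrices
       in linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm of B\"orm and Reimer approximates the LR factorization and the
inverse of an $n\times n$ $\HH$-matrix of rank $k$ in $\Ord(nk^2\log n)$
operations. Like the known solvers of linear complexity, it relies on the
assumption that the ranks arising during its own execution stay bounded.

We first remove the logarithmic factor: triangular $\HH$-factors with
adaptive cluster bases can be computed in $\Ord(nk^2)$ operations. They are
exact if the true factors have rank $k$, and they come with a computable
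backward error bound otherwise.

We then remove the assumption on intermediate ranks. If the inverse has a
sufficiently accurate approximation of rank $k$, an approximation of rank
$\Ord(k)$ that is at least as accurate can be computed in $\Ord(nk^2)$
operations. An a priori estimate also holds for the LR factorization if the
inverses of the leading principal submatrices can be approximated.
\end{abstract}

\section{Introduction}

We consider a linear system
\[
  Ax=b
\]
with $n$ unknowns, typically the Galerkin discretization of an elliptic
differential or boundary integral equation, and look for a direct solver
whose cost is proportional to $n$.

\emph{$\HH$-matrices} \cite{HAKHSA00,BO10} describe such matrices by
$\Ord(nk)$ coefficients, where the rank $k$ determines the accuracy. For
elliptic problems, accurate rank-structured approximations of $A^{-1}$ and of
the factors in $A=LR$ are known to exist \cite{BEHA03,BO10a,FAMEPR16}. The
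difficulty in computing them is that their cluster bases are not known.

If the bases are prescribed, arithmetic operations take $\Ord(nk^2)$
operations \cite{BO06}. B\"orm and Reimer \cite{BORE14} find the bases
adaptively by a sequence of local low-rank updates. They obtain the product,
the LR factorization and the inverse in $\Ord(nk^2p)$ operations, where
$p\gtrsim\log(n/k)$ is the depth of the cluster tree. For the product, B\"orm
\cite{BO23} has since reduced this to $\Ord(nk^2)$. We know of no such
improvement for the triangular factors or the inverse.

A second family of solvers eliminates unknowns level by level and compresses
the fill-in \cite{AMDA14,MIHODAYI17,MAJI18,BOKELILITU26}. The result is a
product of many elementary matrices rather than a pair of triangular
$\HH$-matrices. The cost is $\Ord(nk^2)$ if $k$ bounds the ranks of the
fill-in. This is a hypothesis on the run of the algorithm, and it has not been
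derived from the approximability of the result. The same applies to the
intermediate ranks in \cite{BORE14}. A priori guarantees are available for
compressing a matrix that can already be applied to vectors \cite{AM26,YE26},
and for methods that exploit the underlying differential equation
\cite{SCSUOW21}.

In this paper, we prove three results for general sparse block trees. All
three algorithms are deterministic and take $\Ord(nk^2)$ operations.
\begin{itemize}
\item The LR factorization can be computed with adaptive bases and a
  computable backward error bound (Theorem~\ref{th:lr}). If the true factors
  are $\HH$-matrices of rank $k$, they are found exactly. In this case, the
  optimal exponent of $k$ can also be determined
  (Corollary~\ref{co:optimal}).
\item Let $\|A\|_2\le1$ and $\|A^{-1}\|_2\le\kappa$, and let some
  $\HH$-matrix of rank $k$ be within $\epsilon\lesssim1/(p^2\kappa)$ of
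  $A^{-1}$. Then the inverse can be computed with an error of
  $\Ord(p\kappa\epsilon)$ (Theorem~\ref{th:inverse}). If
  $\epsilon\lesssim(p\kappa)^{-2}$, the error can be reduced to $\epsilon$ on
  a refined block tree (Corollary~\ref{co:newton}). Nothing is assumed about
  Schur complements, pivots or definiteness.
\item If the inverses of the leading principal submatrices can be
  approximated, an a priori estimate holds for the LR factorization as well
  (Theorem~\ref{th:apriori}).
\end{itemize}

The first algorithm uses accumulators \cite{BO17,BO24}, induced bases and
coarsening \cite{BO10,BO23}, and the extension of bases during the elimination
\cite{MAJI18}. Its new feature is a schedule in which no subtree is ever
recompressed: the range of the far field of a cluster is fixed before the
cluster is eliminated, and bases are only extended.

The second algorithm builds a sparse approximate inverse \cite{GRHU97} in the
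non-standard form \cite{BECORO91,YE26} of an adaptive wavelet basis
\cite{TAWH03}. Choosing right-hand sides that have local solutions is the idea
of super-localization \cite{HAPE23}, see also \cite{BALI11}. The new feature
is a weighted least squares functional that makes the errors of finer levels
enter only to second order. This keeps them from being amplified by $\kappa$
on every level. The third algorithm combines these wavelets with the
column-wise approach of factorized approximate inverses \cite{KOYE93}.

Section~\ref{se:h2} fixes the notation. Sections~\ref{se:deferred}
and~\ref{se:lr} describe and analyze the LR factorization.
Section~\ref{se:local} introduces the local least squares problems. They are
applied to the inverse in Section~\ref{se:inverse} and to the triangular
factors in Section~\ref{se:apriori}, which ends with what remains open.

\section[H2-matrices]{$\HH$-matrices}
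\label{se:h2}

Matrices are real, $G^*$ is the transpose of $G$, and $\|\cdot\|$ is the
Euclidean or spectral norm. We work in exact arithmetic and, as usual, count
$\Ord(k^3)$ operations for a singular value decomposition of dimension
$\Ord(k)$.

\begin{definition}[Cluster tree]
A \emph{cluster tree} for $\Idx=\{1,\ldots,n\}$ is a tree $\ct$ whose nodes
$t$ are labeled by intervals $\hat t\subseteq\Idx$. The root is labeled by
$\Idx$, all leaves are on level $p\geq1$, and every other cluster has one or
two sons whose labels partition its own label.
\end{definition}

We write $\ct_\ell$ for the clusters on level $\ell$, $t^+$ for the father of
$t$, and $t<s$ if $\hat t$ lies in front of $\hat s$. Vectors in
$\bbbr^{\hat t}$ are identified with their extensions by zero. We omit hats in
subscripts and let $G_{ts}:=G|_{t\times s}$. A block tree is described by its
inadmissible blocks.

\begin{definition}[Near field]
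A \emph{near field} assigns to every $t\in\ct_\ell$ a set
$N(t)\subseteq\ct_\ell$ with $t\in N(t)$ and $\#N(t)\le\Csp$, such that
$u\in N(t)$ implies $t\in N(u)$ and, for $\ell>0$, $u^+\in N(t^+)$.

Let $M(t)$ be the set of sons of clusters in $N(t^+)$, with $M(t):=\{t\}$ for
the root. A pair $(t,u)$ with $u\in M(t)\setminus N(t)$ is an \emph{admissible
block}. The union of the labels of $N(t)$ is denoted by $\hat N(t)$, and
$F(t):=\Idx\setminus\hat N(t)$ is the \emph{far field}.
\end{definition}

Symmetry of $N$ can always be enforced by at most doubling $\Csp$. The sets
$N^1:=N$ and $N^{m+1}(t):=\bigcup_{u\in N^m(t)}N(u)$ are again near fields,
with sparsity constants $\Csp^m$ for $N^m$.

\begin{definition}[$\HH$-matrix]
A \emph{cluster basis} of rank $k$ is a family of matrices
$V_t\in\bbbr^{\hat t\times k}$ such that $V_t|_{t'}=V_{t'}E_{t'}$ holds with a
\emph{transfer matrix} $E_{t'}$ for all $t'\in\sons(t)$. We call $G$ an
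\emph{$\HH$-matrix of rank $k$} if there are two such bases with
$G_{tu}=V_tS_{tu}W_u^*$ for all admissible blocks. It is represented by the
transfer matrices, the bases of the leaves, the \emph{coupling matrices}
$S_{tu}$, and the blocks $G_{tu}$ for leaves $t$ and $u\in N(t)$.
\end{definition}

We make the standard assumptions that leaves contain at most $k$ indices and
that $k\,\#\ct\in\Ord(n)$. Hidden constants depend only on this bound and on
$\Csp$. We call a computation of cost $\Ord(k^3)$ an \emph{elementary step}.
A bounded number of elementary steps per cluster then amounts to $\Ord(nk^2)$
operations.

\begin{remark}[Unbalanced trees]
If the leaves of a tree lie on different levels, we continue each by a chain
of copies and keep inadmissible pairs of leaves inadmissible. If $N^6(t^+)$
contains only original leaves and copies, the neighbourhoods of $t$ and $t^+$
used by our algorithms are the same. The step between these two clusters then
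changes nothing and is skipped. At most $2\Csp^6$ clusters per original
cluster are not of this kind, so $k\,\#\ct\in\Ord(n)$ is needed only for the
original tree.
\end{remark}

We measure the approximability of a matrix $G$ by the singular values
\[
  \epsilon_k(G):=\max_{t\in\ct}\,
  \max\{\sigma_{k+1}(G|_{t\times F(t)}),\ \sigma_{k+1}(G|_{F(t)\times t})\}.
\]
The set $\hat t\times F(t)$ is covered by admissible blocks of $t$ and its
ancestors. Hence the corresponding submatrix of an $\HH$-matrix has its range
in that of $V_t$, and similarly for columns. This implies
\begin{equation}\label{eq:best}
  \epsilon_k(G)\le\|G-\widetilde G\|
  \qquad\text{for every $\HH$-matrix $\widetilde G$ of rank $k$.}
\end{equation}

\paragraph{Nested spaces.}
Subspaces $\cZ_t\subseteq\bbbr^{\hat t}$ are \emph{nested} if
$\cZ_t\subseteq\bigoplus_{t'\in\sons(t)}\cZ_{t'}$ for all non-leaf clusters.
We represent orthonormal bases $Z_t$ by transfer matrices, and vectors in
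$\cZ_t$ by their coordinates. Let all dimensions be in $\Ord(k)$. Then
restricting $\Ord(k)$ vectors to the sons is an elementary step. So is
\emph{appending} $\Ord(k)$ vectors from $\bigoplus_{t'}\cZ_{t'}$ to $\cZ_t$.
When appending, we keep the old basis vectors. All stored coordinates,
including the transfer matrix to the father, therefore remain valid if they
are extended by zeros.

From now on, $A$ is a given $\HH$-matrix of rank $k$. Let $\cV_t$ be the sum
of the ranges of its row and column bases, with $\cV_t:=\{0\}$ for the root.
These spaces are nested, and one bottom-up sweep provides orthonormal bases.
We have $\dim\cV_t\le2k$ and
\begin{equation}\label{eq:farA}
  \range A|_{t\times F(t)}\subseteq\cV_t,\qquad
  \range A^*|_{t\times F(t)}\subseteq\cV_t.
\end{equation}

\paragraph{Refinement and products.}
An $\HH$-matrix for $N$ is also one for $N^m$. The new coupling matrices are
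found by restricting admissible blocks from the top down. We use one further
known result \cite[Section~7.8]{BO10}, \cite[Sections~1 and~3]{BO23}: for
fixed $a,b$, the product of $\HH$-matrices of rank $\Ord(k)$ for $N^a$ and
$N^b$ is an $\HH$-matrix of rank $\Ord(k)$ for $N^{a+b}$, and it can be
computed exactly in $\Ord(nk^2)$ operations.

\section{Deferred updates}
\label{se:deferred}

We compute a unit lower triangular matrix $L$ and an upper triangular matrix
$R$ by visiting the clusters depth-first from left to right. An index is
\emph{finished} once its column of $L$ and its row of $R$ have been computed,
and a cluster is finished once all its indices are. The current Schur
complement
\[
  S:=A-\sum_{i\text{ finished}}Le_ie_i^*R
\]
is never formed. We let $\bar L:=R^*$. In general, a bar marks the counterpart
of a quantity obtained by exchanging the roles of rows and columns.

A \emph{truncation} replaces a submatrix of $S$ in unfinished rows and columns
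by a best approximation of rank at most $k$. The finished parts of $L$ and $R$
do not depend on these entries of $A$. A truncation is therefore the same as
subtracting the discarded part from $A$. In this section, $A$ denotes the
matrix modified in this way, so that the algorithm is an exact Gaussian
elimination.

We maintain one family of nested spaces $\cZ_t$. Initially
$\cZ_t=\bbbr^{\hat t}$ for leaves and $\cZ_t=\cV_t$ otherwise. A matrix in
$\bbbr^{\hat t\times\hat u}$ is \emph{reduced} if its columns lie in $\cZ_t$,
its rows lie in $\cZ_u$, and its coordinates are available. The admissible
blocks of the input are reduced.

\paragraph{Finished clusters.}
Let $F^+(r)$ be the part of $F(r)$ behind $r$. For a finished cluster $r$, the
algorithm provides factorizations
\begin{equation}\label{eq:YW}
  L|_{F^+(r)\times r}=Y_rW_r^*,\qquad
  \bar L|_{F^+(r)\times r}=\bar Y_r\bar W_r^*
\end{equation}
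with isometric matrices $Y_r,\bar Y_r$ that have at most $k$ columns. These
large factors are not stored explicitly. We store $G_r:=W_r^*\bar W_r$ and the
coordinates of
\begin{subequations}\label{eq:data}
\begin{align}
  &X_{tr}:=L_{tr}\bar W_r,\quad \bar X_{tr}:=\bar L_{tr}W_r
  &&\text{for } t\in M(r),\ t>r,\\
  &Y_r|_t,\quad \bar Y_r|_t
  &&\text{for } t\in M(r)\setminus N(r),\ t>r.
\end{align}
\end{subequations}
The algorithm ensures that their columns lie in $\cZ_t$. If $t,u\in M(r)$ lie
behind $r$ and are not both in $N(r)$, then
\begin{equation}\label{eq:product}
  L_{tr}\bar L_{ur}^*=
  \begin{cases}
    X_{tr}(\bar Y_r|_u)^* &\text{if } u\notin N(r),\\
    (Y_r|_t)\bar X_{ur}^* &\text{if } t\notin N(r)
  \end{cases}
\end{equation}
is reduced after one elementary step. All other updates are deferred.

\begin{definition}[Accumulator]
Let $t,u$ be clusters on the same level that contain no finished index. Let
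$\cP(t,u)$ be the set of finished clusters in $N(t)\cap N(u)$. The
\emph{accumulator} $K_{tu}$ is defined by
\begin{equation}\label{eq:accu}
  S_{tu}=K_{tu}+[u\in N(t)]\,A_{tu}-\sum_{r\in\cP(t,u)}L_{tr}\bar L_{ur}^*,
\end{equation}
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise.
\end{definition}

\begin{lemma}[Splitting]\label{le:split}
Assume that no cluster on the level of $t$ and $u$ is partially finished, that
$K_{tu}$ is reduced, and that $A_{tu}$ has not been modified if $u\in N(t)$.
Then $K_{t'u'}$ can be obtained in reduced form in one elementary step for all
$t'\in\sons(t)$ and $u'\in\sons(u)$.
\end{lemma}
\begin{proof}
By the first assumption, $\cP(t',u')$ is contained in the set $\cP'$ of sons
of clusters in $\cP(t,u)$. Comparing (\ref{eq:accu}) for both pairs gives
\[
  K_{t'u'}=K_{tu}|_{t'\times u'}+[u\in N(t),\,u'\notin N(t')]\,A_{t'u'}
  -\sum_{r'\in\cP'\setminus\cP(t',u')}L_{t'r'}\bar L_{u'r'}^*.
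\]
The first term is reduced since the spaces are nested. The second is an
admissible block of the input. In the sum, $t'$ and $u'$ lie in $M(r')$ behind
$r'$, but not both in $N(r')$, so (\ref{eq:product}) applies.
\end{proof}

We can now describe the treatment of a cluster $s$. On entry, exactly the
indices in front of $s$ are finished, and we require the following.
\begin{itemize}
\item[(a)] $K_{ts}$ and $K_{st}$ are reduced for all $t\in M(s)$ with $t\ge s$.
\item[(b)] We have $S|_{F^+(s^+)\times s}=Y_{s^+}C_s$ and
  $S^*|_{F^+(s^+)\times s}=\bar Y_{s^+}\bar C_s$. The rows of $C_s$ and
  $\bar C_s$ lie in $\cZ_s$, and their coordinates are available.
\end{itemize}
For the root, the accumulator is zero and (b) is void. On exit, $s$ is
finished and (\ref{eq:YW}) and (\ref{eq:data}) hold for $r=s$. Every operation
below is also carried out for the barred counterpart.

\paragraph{Step 1: Admissible blocks.}
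For all $t\in M(s)\setminus N(s)$ with $t>s$, we bring $S_{ts}$ and $S_{st}$
into reduced form. The following recursion does this for a pair $(t,u)$ with
$u\notin N(t)$ and a reduced accumulator.
\begin{itemize}
\item If $\cP(t,u)=\emptyset$, then $S_{tu}=K_{tu}$ is already reduced.
\item Otherwise, if $t$ and $u$ are leaves, we evaluate (\ref{eq:accu})
  directly.
\item Otherwise we split the accumulator and treat all pairs of sons by
  recursion. Now $S_{tu}$ is known in coordinates of $\bigoplus_{t'}\cZ_{t'}$
  and $\bigoplus_{u'}\cZ_{u'}$. We truncate it and append the retained left
  and right singular vectors to $\cZ_t$ and $\cZ_u$, respectively.
\end{itemize}

\paragraph{Step 2: The far field.}
Let $t_1,\ldots,t_m$ be the clusters $t$ of Step~1. Their labels and
$F^+(s^+)$ partition $F^+(s)$, so (b) yields
\[
  S|_{F^+(s)\times s}
  =\diag(Y_{s^+},Z_{t_1},\ldots,Z_{t_m})
  \begin{pmatrix}C_s\\ Z_{t_1}^*S_{t_1s}\\ \vdots\\ Z_{t_m}^*S_{t_ms}\end{pmatrix}.
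\]
The left factor is isometric. The right factor has $\Ord(k)$ rows, all in
$\cZ_s$. Truncating it is an elementary step and results in $T\widehat C_s$,
where $T$ is isometric with at most $k$ columns and the rows of
$\widehat C_s$ lie in $\cZ_s$. Let $Y_s$ be the product of the left factor
and $T$. The first block of $T$ is stored as $T_s$, and the other blocks are
the coordinates of $Y_s|_{t_i}$. We now have
\begin{equation}\label{eq:farS}
  S|_{F^+(s)\times s}=Y_s\widehat C_s,\qquad
  Y_s|_{F^+(s^+)}=Y_{s^+}T_s.
\end{equation}

\paragraph{Step 3: Elimination.}
All modifications of $A$ so far lie in finished rows or columns, or in
$F^+(r)\times\hat r$ and $\hat r\times F^+(r)$, where $r$ is $s$ or one of its
ancestors. Hence $A_{ts}$ and $A_{st}$ are unmodified for $t\in N(s)$ with
$t\ge s$.

If $s$ is a leaf, we evaluate (\ref{eq:accu}) for these blocks and factorize
$S_{ss}=L_{ss}R_{ss}$. For $t\in N(s)$ with $t>s$, we let
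$L_{ts}:=S_{ts}R_{ss}^{-1}$ and $R_{st}:=L_{ss}^{-1}S_{st}$. By
(\ref{eq:farS}), the choice $W_s^*:=\widehat C_sR_{ss}^{-1}$ gives
(\ref{eq:YW}). For the counterpart, $L_{ss}^*$ takes the place of $R_{ss}$.

If $s$ is not a leaf, we split the accumulators of these blocks and treat the
first son $s_1$ by recursion with $C_{s_1}:=\widehat C_s|_{s_1}$. This call
modifies $A$ only in rows and columns of $s_1$. If there is a second son
$s_2$, it remains to account for the product of the columns $s_1$ of $L$ and
the rows $s_1$ of $R$.

To this end, let $t\in M(s_2)=M(s_1)$ with $t\ge s_2$. If
$s_1\in N(t)\cap N(s_2)$, then $s_1$ joins $\cP(t,s_2)$ and the accumulator
does not change. Otherwise we subtract $L_{ts_1}\bar L_{s_2s_1}^*$ from
$K_{ts_2}$ using (\ref{eq:product}). Together with the same update of
$K_{s_2t}$ for $t\neq s_2$, this gives (a). By (\ref{eq:YW}) and
(\ref{eq:farS}),
\[
  L|_{F^+(s)\times s_1}\bar L_{s_2s_1}^*
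  =Y_sT_{s_1}W_{s_1}^*\bar L_{s_2s_1}^*=Y_sT_{s_1}\bar X_{s_2s_1}^*,
\]
so (b) holds with
$C_{s_2}:=\widehat C_s|_{s_2}-T_{s_1}\bar X_{s_2s_1}^*$. We treat $s_2$ by
recursion.

\paragraph{Step 4: Finishing the cluster.}
For a leaf, $G_s$ and (\ref{eq:data}) are computed directly. Otherwise
$L|_{F^+(s)\times s'}=Y_sT_{s'}W_{s'}^*$ holds for all sons $s'$, so we obtain
(\ref{eq:YW}) with
\begin{equation}\label{eq:Wnested}
  W_s|_{s'}:=W_{s'}T_{s'}^*,\qquad
  G_s=\sum_{s'\in\sons(s)}T_{s'}G_{s'}\bar T_{s'}^*.
\end{equation}
For $t\in M(s)\setminus N(s)$ with $t>s$, the columns of
$X_{ts}=(Y_s|_t)G_s$ already lie in $\cZ_t$. For $t\in N(s)$ with $t>s$, all
sons $t'$ of $t$ belong to $M(s')$, and
\[
  X_{ts}|_{t'}=\sum_{s'\in\sons(s)}X_{t's'}\bar T_{s'}^*
\]
has its columns in $\cZ_{t'}$. We append the columns of $X_{ts}$ to $\cZ_t$.

\section{Complexity and accuracy of the LR factorization}
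\label{se:lr}

The spaces $\cZ_t$ are never compressed. The algorithm is efficient because
each of them is extended only a bounded number of times. From here on, $A$
again denotes the unmodified input.

\begin{theorem}[Complexity, LR]\label{th:lr}
Unless it meets a zero pivot, the algorithm of Section~\ref{se:deferred}
computes triangular $\HH$-matrices $L$ and $R$ of rank at most $6\Csp^2k$ for
the near field $N$ in $\Ord(nk^2)$ operations. It performs $\Ord(n/k)$
truncations. If $\tau_1,\tau_2,\ldots$ are the Frobenius norms of the
discarded parts, then
\begin{equation}\label{eq:backward}
  \|A-LR\|_F^2\le2p\sum_i\tau_i^2.
\end{equation}
If $A$ is invertible and has an LR factorization whose factors are
$\HH$-matrices of rank $k$, no zero pivot occurs and these factors are
computed exactly.
\end{theorem}
\begin{proof}
The recursion in Step~1 splits a pair $(t,u)$ only if
$\cP(t,u)\neq\emptyset$, and this implies $u\in N^2(t)$. Admissible blocks are
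disjoint, so each pair is split at most once during all executions of Step~1.
Hence Step~1 appends at most $2\Csp^2k$ vectors to $\cZ_t$ in total. Step~4
appends at most $2k$ vectors for every $s\in N(t)$. Therefore
\[
  \dim\cZ_t\le2k+2\Csp k+2\Csp^2k\le6\Csp^2k
\]
holds at all times, and all operations described above are elementary steps.
Steps~2 to~4 need a bounded number of them per cluster. Step~1 needs a bounded
number per admissible block and per pair with $u\in N^2(t)$. This proves the
bounds for the work and for the number of truncations.

By (\ref{eq:Wnested}), $(W_s)_{s\in\ct}$ is a cluster basis. The admissible
blocks below the diagonal are $L_{ts}=(Y_s|_t)W_s^*$, and the coordinates of
$Y_s|_t$ in the cluster basis $(Z_t)_{t\in\ct}$ have been stored. Thus we have
an $\HH$-matrix representation of $L$, and likewise one of $R$.

The product $LR$ equals the modified matrix, so $A-LR$ is the sum of all
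discarded parts. We sort them into $2p$ groups by their level and by the step,
1 or 2, in which they occur. Within a group, the supports are disjoint. The
triangle and Cauchy--Schwarz inequalities give (\ref{eq:backward}).

Finally, let $A=L^\circ R^\circ$ with factors of rank $k$. As long as $A$ has
not been modified, the pivots are the diagonal entries of $R^\circ$, and on
entry to $s$ we have
\[
  S|_{F^+(s)\times s}=L^\circ|_{F^+(s)\times s}R^\circ_{ss},\qquad
  S|_{s\times F^+(s)}=L^\circ_{ss}R^\circ|_{s\times F^+(s)}.
\]
Both matrices have rank at most $k$. Steps~1 and~2 truncate only submatrices
of them, so nothing is discarded. The claim follows by induction.
\end{proof}

The bounds for the work and the error remain valid if each truncation chooses
its rank according to a tolerance, with $k$ an upper bound for these ranks.
The bases $(Z_t)_{t\in\ct}$ can be reduced afterwards in $\Ord(nk^2)$
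operations by the recompression in \cite[Section~6.6]{BO10}.

In the exact case, we can also settle the dependence on $k$. Let $\omega$ be
the exponent of matrix multiplication.

\begin{corollary}[Optimal complexity]\label{co:optimal}
Let $A$ be invertible, and let $A$ and its LR factors be $\HH$-matrices of
rank $k$. For every $\beta>\omega$, the factors can be computed in
$\Ord(nk^{\beta-1})$ operations. In general, $\Omega(nk^{\omega-1})$
arithmetic operations are necessary.
\end{corollary}
\begin{proof}
If nothing is discarded, the algorithm needs only linearly independent bases
and rank factorizations instead of orthonormal bases and singular value
decompositions. Every elementary step then consists of products, triangular
factorizations, linear solves and rank-revealing eliminations of dimension
$\Ord(k)$. These take $\Ord(k^\beta)$ operations
\cite{IBMOHU82}, \cite[Chapter~16]{BUCLSH97}.

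For the lower bound, let $k=2h\ge4$, take $m=n/k$ leaves of size $k$, and let
$A$ be block-diagonal with generic blocks
$\left(\begin{smallmatrix}I&B_i\\C_i&I\end{smallmatrix}\right)$. The factor
$R$ determines all $I-C_iB_i$, i.e., $m$ independent products of $h\times h$
matrices. By Sch\"onhage's asymptotic sum inequality, this bilinear map has
rank at least $mh^\omega$. Any arithmetic computation of a bilinear map needs
at least half as many multiplications and divisions as its rank
\cite[Chapters~14 and~15]{BUCLSH97}.
\end{proof}

\section{Local least squares problems}
\label{se:local}

The estimate (\ref{eq:backward}) is an a posteriori bound. It does not exclude
that early truncations make later ones worse. For a priori bounds, we
construct the cluster bases by a different method.

We treat several matrices at once. For an \emph{initial segment}
$J=\{1,\ldots,j\}$, let $\chi_J$ be the coordinate projection and
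\[
  A_J:=\chi_JA\chi_J+I-\chi_J.
\]
Let $\cJ_0\subseteq\ldots\subseteq\cJ_p$ be non-empty families of initial
segments such that every $J\in\cJ_\ell$ is a union of clusters in $\ct_\ell$,
and let $\cA_\ell:=\{A_J,A_J^*:J\in\cJ_\ell\}$. For the inversion, only
$\cJ_\ell=\{\Idx\}$ and $\cA_\ell=\{A,A^*\}$ are needed. We assume
$\|A\|\le1$, hence $\|B\|\le1$, and
\begin{equation}\label{eq:hyp}
  \|B^{-1}\|\le\kappa,\quad \epsilon_k(B^{-1})\le\epsilon
  \quad\text{for all } B\in\cA_p,\qquad
  56\,\Csp^2p^2\kappa\epsilon\le1.
\end{equation}
The algorithm uses $k$ and $\kappa$, but not $\epsilon$. We let
\[
  k_1:=(2\Csp+1)k,\qquad \mu:=\frac{1}{4\Csp p\kappa},\qquad
  \delta_p:=0,\qquad
  \delta_\ell:=\Bigl(1+\frac1p\Bigr)\delta_{\ell+1}+8\Csp\kappa\epsilon.
\]
Summing the geometric series and using $8(e-1)<14$ gives
\begin{equation}\label{eq:delta}
  \delta_\ell\le14\,\Csp p\kappa\epsilon\le\kappa\mu
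  \qquad\text{for all } \ell.
\end{equation}

\paragraph{Local solutions.}
For $t\in\ct_\ell$, we define
\[
  \cX_t:=\{\psi\in\bbbr^{\hat N(t)}:\psi|_r\perp\cV_r
  \text{ for all } r\in N(t)\}.
\]
On levels $\ell$ and higher, every block of $B\in\cA_\ell$ is a block of $A$
or $A^*$, zero, or an identity on the diagonal. So (\ref{eq:farA}) holds for
$B$ on these levels, and
\begin{equation}\label{eq:locality}
  B\psi=\sum_{r\in N(t)}\sum_{u\in N(r)}B_{ur}\psi|_r
  \in\bbbr^{\hat N^2(t)}\qquad\text{for all }\psi\in\cX_t.
\end{equation}
Most right-hand sides have an approximate solution in $\cX_t$.

\begin{lemma}[Local solutions]\label{le:local}
Let $t\in\ct_\ell$ and $B\in\cA_\ell$. There is a subspace of
$\bbbr^{\hat t}$ of codimension at most $k_1$ whose elements $\varphi$ satisfy
$\dist(B^{-1}\varphi,\cX_t)\le\epsilon\|\varphi\|$. For the root, this holds
for all $\varphi$.
\end{lemma}
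\begin{proof}
We require $(B^{-1}\varphi)|_r\perp\cV_r$ for all $r\in N(t)$, which amounts
to at most $2\Csp k$ linear conditions. We also require $\varphi$ to be
orthogonal to the $k$ leading right singular vectors of
$B^{-1}|_{F(t)\times t}$. Then the restriction of $B^{-1}\varphi$ to
$\hat N(t)$ lies in $\cX_t$, and the remainder has norm at most
$\epsilon\|\varphi\|$. For the root, $\cX_t=\bbbr^\Idx$.
\end{proof}

\paragraph{The invariant.}
Proceeding from the leaves to the root, we construct nested spaces $\cQ_t$
and, for every $B\in\cA_\ell$, a matrix $D_\ell^B$ that vanishes outside of
the blocks $(t,u)$ with $t\in\ct_\ell$ and $u\in N(t)$. With the orthogonal
projection $\Pi_\ell$ onto $\bigoplus_{t\in\ct_\ell}\cQ_t$, we aim for
\begin{equation}\label{eq:invariant}
  \|B^{-1}-D_\ell^B-\Pi_\ell B^{-1}\Pi_\ell\|\le\delta_\ell
  \qquad\text{for all } B\in\cA_\ell.
\end{equation}
On level $p$, this holds with $\cQ_t:=\bbbr^{\hat t}$ and $D_p^B:=0$.

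All computations take place in three auxiliary spaces. For $t\in\ct_\ell$ and
$i\in\{0,1\}$, let
\begin{align*}
  \cZ_t^0&:=\cV_t+\cQ_t
    +\sum_{B\in\cA_\ell}\sum_{u\in N(t)}(D_\ell^B)_{tu}\cQ_u,\\
  \cZ_t^{i+1}&:=\cZ_t^i
    +\sum_{u\in N(t)}\bigl(A_{tu}\cZ_u^i+(A^*)_{tu}\cZ_u^i\bigr).
\end{align*}
We denote their direct sums over $t\in\ct_\ell$ by $\cZ^i_{(\ell)}$. Since
$\cV_t\subseteq\cZ_t^0$ takes care of the far field, we have
\begin{equation}\label{eq:closure}
  B\cZ^i_{(\ell)}\subseteq\cZ^{i+1}_{(\ell)}
  \qquad\text{for all } B\in\cA_\ell.
\end{equation}

\paragraph{One level.}
Let (\ref{eq:invariant}) hold on level $\ell+1$. Let $P_0$ and $P_1$ be the
orthogonal projections onto $\cZ^0_{(\ell+1)}$ and $\cZ^1_{(\ell+1)}$. For
$t\in\ct_\ell$ and $B\in\cA_\ell$, we consider the quadratic form
\begin{equation}\label{eq:lsq}
  q_t^B(\varphi):=\min_{\psi\in\cX_t\cap\cZ^1_{(\ell+1)}}
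  \|P_0(\varphi-B\psi)\|^2+\mu^2\|\varphi-B\psi\|^2
\end{equation}
on $\widehat\cQ_t:=\bigoplus_{t'\in\sons(t)}\cQ_{t'}$. The minimizer is unique
and linear in $\varphi$.

For each of the distinct forms $q_t^B$, we choose $k_1$ leading eigenvectors,
or all if there are fewer, and let $\cQ_t$ be the span of all these vectors.
For the root, we let $\cQ_t:=\{0\}$ instead. Let $\Psi_t$ be an orthonormal
basis of the orthogonal complement of $\cQ_t$ in $\widehat\cQ_t$. Its columns
are the \emph{wavelets} of $t$. Let $\Phi_t^B$ contain the corresponding
minimizers in (\ref{eq:lsq}), and let
\[
  E_t^B:=\Psi_t-B\Phi_t^B
\]
contain the residuals. We place these matrices side by side for all
$t\in\ct_\ell$ to obtain $\Psi$, $\Phi^B$ and $E^B$, and define
\begin{equation}\label{eq:update}
  D_\ell^B:=D_{\ell+1}^B+\Pi_{\ell+1}\Phi^B\Psi^*
  +\Psi(\Phi^{B^*})^*\Pi_\ell.
\end{equation}
The projections are block-diagonal and the columns of $\Phi_t^B$ lie in
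$\cX_t$, so $D_\ell^B$ has the required sparsity.

The following lemma is the key estimate. The entire residual is of the order
of the accumulated error $\delta_{\ell+1}$, but in the part $P_0E_t^B$ that
matters on coarser levels, this error is damped by the factor $\mu$.

\begin{lemma}[Residuals]\label{le:residual}
Let $\eta:=2\epsilon+\mu\delta_{\ell+1}$. The columns of $E_t^B$ vanish
outside of $\hat N^2(t)$, and
\[
  \|P_0E_t^B\|\le\eta,\qquad
  \|E_t^B\|\le\eta/\mu\le22\,\Csp p\kappa\epsilon.
\]
\end{lemma}
\begin{proof}
The support is given by (\ref{eq:locality}). The ranges of
$D_{\ell+1}^B\Pi_{\ell+1}$ and $\Pi_{\ell+1}$ lie in $\cZ^0_{(\ell+1)}$, so
(\ref{eq:invariant}) implies
\begin{equation}\label{eq:trial}
  \|(I-P_0)B^{-1}\Pi_{\ell+1}\|\le\delta_{\ell+1}.
\end{equation}
Let $\varphi\in\widehat\cQ_t$ be a unit vector in the subspace of
Lemma~\ref{le:local}. Choose $\psi^\circ\in\cX_t$ with
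$\|B^{-1}\varphi-\psi^\circ\|\le\epsilon$, and let $\psi:=P_1\psi^\circ$. The
projection $P_1$ is block-diagonal, and its range contains $\cV_r$ for all
$r\in\ct_\ell$. Therefore $\psi\in\cX_t\cap\cZ^1_{(\ell+1)}$. Applying
(\ref{eq:closure}) to $B^*$ gives $P_0B(I-P_1)=0$, so
\[
  \|P_0(\varphi-B\psi)\|=\|P_0B(B^{-1}\varphi-\psi^\circ)\|\le\epsilon.
\]
By (\ref{eq:trial}) and $\cZ^0_{(\ell+1)}\subseteq\cZ^1_{(\ell+1)}$, we also
have
\[
  \|\varphi-B\psi\|\le\|(I-P_1)B^{-1}\varphi\|
  +\|P_1(B^{-1}\varphi-\psi^\circ)\|\le\delta_{\ell+1}+\epsilon.
\]
Since $\mu\le1$, this proves $q_t^B(\varphi)\le\eta^2$. By the
Courant--Fischer theorem, at most $k_1$ eigenvalues of $q_t^B$ exceed
$\eta^2$, and none does for the root. Hence
$q_t^B(\varphi)\le\eta^2\|\varphi\|^2$ holds on the range of $\Psi_t$, which
gives both bounds. Finally, (\ref{eq:delta}) yields
$\eta/\mu=8\Csp p\kappa\epsilon+\delta_{\ell+1}\le22\,\Csp p\kappa\epsilon$.
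\end{proof}

\begin{lemma}[Error propagation]\label{le:propagation}
The estimate (\ref{eq:invariant}) holds on all levels.
\end{lemma}
\begin{proof}
Let it hold on level $\ell+1$. Every cluster of $\ct_\ell$ belongs to at most
$\Csp^2$ of the sets $N^2(t)$, and $P_0$ is block-diagonal. By the
Cauchy--Schwarz inequality, Lemma~\ref{le:residual} therefore implies
$\|P_0E^B\|\le\Csp\eta$ and $\|E^B\|\le\Csp\eta/\mu$. Transposing
(\ref{eq:trial}) for $B^*$ and using (\ref{eq:delta}), we find
\begin{align*}
  \|\Pi_{\ell+1}(B^{-1}\Psi-\Phi^B)\|
  &\le\|\Pi_{\ell+1}B^{-1}P_0E^B\|+\|\Pi_{\ell+1}B^{-1}(I-P_0)E^B\|\\
  &\le\Csp\eta\,(\kappa+\delta_{\ell+1}/\mu)\le2\Csp\kappa\eta.
\end{align*}
The same bound holds for $B^*$, and also with $\Pi_\ell$ in place of
$\Pi_{\ell+1}$. Due to $\Pi_{\ell+1}=\Pi_\ell+\Psi\Psi^*$, we have
\[
  \Pi_{\ell+1}B^{-1}\Pi_{\ell+1}-\Pi_\ell B^{-1}\Pi_\ell
  =\Pi_{\ell+1}B^{-1}\Psi\Psi^*+\Psi\bigl((B^*)^{-1}\Psi\bigr)^*\Pi_\ell.
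\]
Comparing this with (\ref{eq:update}) shows that the error on level $\ell$ is
at most $\delta_{\ell+1}+4\Csp\kappa\eta=\delta_\ell$.
\end{proof}

\begin{lemma}[Complexity, bases]\label{le:bases}
The spaces $\cQ_t,\cZ_t^0,\cZ_t^1,\cZ_t^2$ are nested and have dimensions in
$\Ord(k)$. The construction takes $\Ord(nk^2)$ operations.
\end{lemma}
\begin{proof}
Let $B=A_J$ or $B=A_J^*$. By (\ref{eq:locality}), the problem (\ref{eq:lsq})
depends on $J$ only through $J\cap\hat N^2(t)$. By induction,
$(D_\ell^B)_{tu}$ depends on $J$ only through
$J\cap(\hat N^2(t)\cup\hat N^2(u))$. The segments in $\cJ_\ell$ have at most
$m+1$ different intersections with a union of $m$ clusters of $\ct_\ell$.
Hence there is only a bounded number of distinct forms and blocks per cluster.
This gives the dimension bounds. Each distinct form and block is computed
once.

The two new terms in (\ref{eq:update}) map into the range of $\Pi_{\ell+1}$,
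and so $\cZ^0_{(\ell)}\subseteq\cZ^0_{(\ell+1)}$. With (\ref{eq:closure}), we
obtain $\cZ^i_{(\ell)}\subseteq\cZ^i_{(\ell+1)}$ for $i=1,2$, i.e., the spaces
are nested.

We represent all spaces of a cluster $t$ by coordinates in an orthonormal
nested basis of $\cZ_t^2$. For $u\in N(t)$, we store the coordinates of the
maps
\[
  A_{tu},(A^*)_{tu}:\cZ_u^1\to\cZ_t^2,\qquad
  (D_\ell^B)_{tu}:\cQ_u\to\cZ_t^0.
\]
On level $p$, these are given. For admissible blocks, the first two maps are
provided by the coupling matrices, and the third is zero.

Given these data on level $\ell+1$, we can assemble, for $t\in\ct_\ell$ and
$u\in N(t)$, the action of $A_{tu}$ and $(A^*)_{tu}$ on
$\bigoplus_{u'}\cZ^1_{u'}$ and that of $(D^B_{\ell+1})_{tu}$ on
$\widehat\cQ_u$ from the pairs of sons. By (\ref{eq:locality}), (\ref{eq:lsq})
is then a dense least squares problem of dimension $\Ord(k)$. Solving it,
finding the eigenvectors, applying (\ref{eq:update}), and forming
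$\cZ^0_t,\cZ^1_t,\cZ^2_t$ and the new coordinates, one after the other for the
entire level, takes a bounded number of elementary steps per cluster.
\end{proof}

\section{Inversion}
\label{se:inverse}

Since $\Pi_0=0$, the matrix $D_0^A$ approximates the inverse itself. By
(\ref{eq:best}), the following result applies in particular if $\epsilon$ is
the error of any $\HH$-matrix approximation of $A^{-1}$ of rank $k$.

\begin{theorem}[Inversion]\label{th:inverse}
Let $A$ be an $\HH$-matrix of rank $k$ with $\|A\|\le1$, and let a bound
$\kappa\ge\|A^{-1}\|$ be given. Assume $\epsilon_k(A^{-1})\le\epsilon$ and
$56\,\Csp^2p^2\kappa\epsilon\le1$. In $\Ord(nk^2)$ operations, we can compute
an $\HH$-matrix $X$ of rank at most $(4\Csp+2)k$ for the near field $N$ with
\[
  \|A^{-1}-X\|\le14\,\Csp p\kappa\epsilon.
\]
In particular, $X=A^{-1}$ if $A^{-1}$ is an $\HH$-matrix of rank $k$.
\end{theorem}
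\begin{proof}
We apply Section~\ref{se:local} with $\cA_\ell=\{A,A^*\}$, so that
$\dim\cQ_t\le2k_1$, and let $X:=D_0^A$. The error bound follows from
Lemma~\ref{le:propagation} and (\ref{eq:delta}).

We have $X=\sum_{\ell<p}\Delta_\ell$ with
$\Delta_\ell:=D_\ell^A-D_{\ell+1}^A=\Pi_{\ell+1}\Delta_\ell\Pi_{\ell+1}$, and
$\Delta_\ell$ is supported in the inadmissible blocks of level $\ell$. Let
$(t,u)$ be an admissible block on level $j$. For $\ell\ge j$, the matrix
$\Delta_\ell$ vanishes on it. For $\ell<j$, the columns of
$(\Delta_\ell)_{tu}$ lie in $\cQ_t$ and its rows in $\cQ_u$. So $X$ is an
$\HH$-matrix whose bases span the spaces $\cQ_t$.

To find its coefficients, we pass the coordinates of
$\sum_{\ell<j}(\Delta_\ell)_{tu}$ for $u\in M(t)$ down the tree. At an
inadmissible non-leaf block, we restrict them to the sons and add those of
$\Delta_j$. This takes one elementary step per block, and
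Lemma~\ref{le:bases} completes the proof.
\end{proof}

\begin{corollary}[No loss of accuracy]\label{co:newton}
If in addition $(14\,\Csp p\kappa)^2\epsilon\le1$, we can compute an
$\HH$-matrix $X'$ of rank $\Ord(k)$ for the near field $N^3$ with
$\|A^{-1}-X'\|\le\epsilon$ in $\Ord(nk^2)$ operations.
\end{corollary}
\begin{proof}
Compute the Newton step $X':=2X-XAX$ with exact products and use
$A^{-1}-X'=(A^{-1}-X)A(A^{-1}-X)$.
\end{proof}

\begin{remark}[Elliptic problems]
Assume $p\lesssim\log n$, $\kappa\le n^a$ and
$\epsilon_k(A^{-1})\le n^a\exp(-bk^{1/(d+1)})$ with constants $a,b>0$.
Estimates of this type are proven for the single layer operator in $\bbbr^d$
in \cite[Section~6]{FAMEPR16}. An accuracy $\tau\in(0,1)$ is then guaranteed
for $k\sim\log^{d+1}(n/\tau)$, i.e., at a cost of
$\Ord(n\log^{2d+2}(n/\tau))$, provided that $A$ is given with this rank.
Replacing a Galerkin matrix by an $\HH$-matrix approximation changes
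$\epsilon_k(A^{-1})$ by no more than the norm of the change in the inverse.
\end{remark}

\section{A priori estimates for the LR factorization}
\label{se:apriori}

We now assume that the bounds (\ref{eq:hyp}) hold for $B=A_J$ for all initial
segments $J$. We run the algorithm of Section~\ref{se:local} with $\cJ_\ell$
containing all initial segments that are unions of clusters in $\ct_\ell$.

Let $A=LR$ be the exact factorization, and let $J_j:=\{1,\ldots,j\}$. Since
$AR^{-1}e_j=Le_j$ equals $e_j$ on $J_j$, the columns of $R^{-1}$ are
\[
  x_j^\circ:=R^{-1}e_j=A_{J_j}^{-1}e_j.
\]
We approximate each of them by a least squares problem of its own, so that
errors cannot propagate from one column to the next.

\paragraph{Trial spaces.}
For a cluster $s$ other than the root, we define the \emph{shell} and the
\emph{outer space}
\[
  \cS_s:=\bigoplus\{\cQ_t: t^+\in N^2(s^+),\ t\notin N^2(s),\ t<s\},\qquad
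  \cW_s:=\cW_{s^+}\oplus\cS_s,
\]
with $\cW_s:=\{0\}$ for the root. The clusters appearing in $\cW_s$ partition
the set of indices in front of $s$ and outside of $\hat N^2(s)$. For an index
$j$ in a leaf $s$, let
\[
  \cU_j:=\cW_s\oplus\bbbr^{\hat N^2(s)\cap J_j},\qquad
  x_j:=\operatorname*{argmin}_{x\in\cU_j}\|A_{J_j}x-e_j\|.
\]
The matrix $X$ with the columns $x_j$ is upper triangular.

\begin{lemma}[Accuracy]\label{le:columns}
We have $\|x_j^\circ-x_j\|\le22\,\Csp^2p^{3/2}\kappa^3\epsilon$ for all
$j\in\Idx$.
\end{lemma}
\begin{proof}
Let $s_\ell\in\ct_\ell$ be the cluster containing $j$. The orthogonal
complement of $\cU_j$ in $\bbbr^{J_j}$ has an orthonormal basis consisting of
the wavelets $\Psi_t$ with $t\in\ct_\ell$, $\ell<p$, $t<s_\ell$ and
$t\notin N^2(s_\ell)$.

Consider such a cluster $t$. Let $J\in\cJ_\ell$ be the set of indices in front
of $s_\ell$, and let $B:=A_J^*$. Since $s_\ell\notin N^2(t)$, the sets $J$ and
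$J_j$ agree on $\hat N^2(t)$. By (\ref{eq:locality}), this implies
$B\Phi_t^B=A_{J_j}^*\Phi_t^B$. Moreover, $\Phi_t^B$ vanishes in row $j$. Thus
\[
  \Psi_t^*x_j^\circ=(\Phi_t^B)^*A_{J_j}x_j^\circ+(E_t^B)^*x_j^\circ
  =(E_t^B)^*x_j^\circ.
\]
Lemma~\ref{le:residual} and the bounded overlap of the sets $N^2(t)$ yield
\[
  \dist(x_j^\circ,\cU_j)^2
  \le(22\,\Csp p\kappa\epsilon)^2\sum_t\bigl\|x_j^\circ|_{\hat N^2(t)}\bigr\|^2
  \le(22\,\Csp p\kappa\epsilon)^2\,p\,\Csp^2\kappa^2.
\]
The definition of $x_j$ gives
$\|x_j^\circ-x_j\|\le\kappa\|A_{J_j}(x_j^\circ-x_j)\|
\le\kappa\dist(x_j^\circ,\cU_j)$.
\end{proof}

\paragraph{Condensation.}
It remains to solve all $n$ problems at a total cost of $\Ord(nk^2)$. For any
cluster $s$ and $j\in\hat s$, we split $x_j$ into its \emph{outer part} in
$\cW_s$ and its inner part in $\bbbr^{\hat N^2(s)}$. We show that the two
interact only through $\Ord(k)$ quantities.

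Let $\out(s)$ be the set of indices in front of $s$ and outside of
$\hat N^3(s)$. We define
\[
  \langle v,w\rangle_s:=\bigl((Av)|_{\out(s)}\bigr)^*(Aw)|_{\out(s)},\qquad
  |v|_s^2:=\langle v,v\rangle_s,\qquad
  \Xi_sv:=(Av)|_{\hat N^3(s)}.
\]
Let $m_s$ be the orthogonal projection onto
$\cM_s:=\bigoplus_{u\in N^2(s)}\cV_u$. We need three observations.
\begin{itemize}
\item[(i)] For $z\in\bbbr^{\hat N^2(s)}$, we have
  $(Az)|_{\out(s)}=(Am_sz)|_{\out(s)}$. This follows from (\ref{eq:farA}),
  since $\out(s)\subseteq F(u)$ for all $u\in N^2(s)$.
\item[(ii)] We have $\Xi_s\cW_s\subseteq\bigoplus_{u\in N^3(s)}\cZ_u^1$.
  Indeed, the spaces $\cQ_t$ are nested, so $\cW_s\subseteq\cZ^0_{(\ell)}$ for
  $s\in\ct_\ell$, and (\ref{eq:closure}) applies.
\item[(iii)] If $v\in\cW_s$ satisfies $\Xi_sv=0$ and $|v|_s=0$, then $v=0$.
  Indeed, $A_Jv=0$ holds for the set $J$ of indices in front of $s$.
\end{itemize}
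Starting with $\cY_s:=\{0\}$ at the root, we define from the top down
\begin{align*}
  \cK_s&:=\cY_{s^+}\oplus\cS_s\subseteq\cW_s,\\
  \cY_s&:=\{v\in\cK_s:\text{there is } m\in\cM_s\text{ with }
  \langle v+m,w\rangle_s=0\text{ for all } w\in\cK_s\cap\ker\Xi_s\}.
\end{align*}

\begin{lemma}[Condensation]\label{le:condense}
We have $\dim\cY_s\in\Ord(k)$, and $\cY_s$ contains the outer parts of all
$x_j$ with $j\in\hat s$. The matrix $X$ is an $\HH$-matrix of rank $\Ord(k)$
for $N^2$ and can be computed in $\Ord(nk^2)$ operations.
\end{lemma}
\begin{proof}
By (iii), a vector $v\in\cY_s$ is determined by $\Xi_sv$ and $m$. With (ii),
this bounds the dimension.

Let $j\in\hat s$ and $x_j=v+z$ with the outer part $v$. By induction and the
definition of $\cU_j$, we have $v\in\cK_s$. Every $w\in\cK_s\cap\ker\Xi_s$
lies in $\cU_j$, and $Aw$ vanishes on $J_j\setminus\out(s)$. The normal
equations for $x_j$ and (i) therefore give
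$\langle v+m_sz,w\rangle_s=0$, i.e., $v\in\cY_s$.

For every cluster $s$, we compute
\begin{itemize}
\item a basis $Y_s$ of $\cY_s$ in coordinates of $\cY_{s^+}\oplus\cS_s$,
\item the coordinates of $\Xi_sY_s$ in the spaces $\cZ_u^1$, $u\in N^3(s)$,
  and
\item the Gram matrix of $\langle\cdot,\cdot\rangle_s$ on $\cY_s\oplus\cM_s$.
\end{itemize}
Assume that these data are available for $s^+$. Let $v\in\cY_{s^+}$ and
$z\in\cS_s\oplus\cM_s$, and let $u$ be a son of a cluster in $N^3(s^+)$. We
obtain $(Av)|_u$ by restricting $\Xi_{s^+}v$. The vector $(Az)|_u$ is a sum of
a bounded number of terms $A_{ut}z|_t$ with $z|_t\in\cZ_t^0$ and
$t^+\in N^5(u^+)$. For $t\in N(u)$, the action of $A_{ut}$ is known from the
proof of Lemma~\ref{le:bases}. For the other pairs, it is provided by the
top-down refinement of $A$ to $N^5$. This gives us $\Xi_s$ on $\cK_s$. By (i),
\[
  |v+z|_s^2=|v+m_{s^+}z|_{s^+}^2+\sum_u\|(Av+Az)|_u\|^2,
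\]
where the sum is over those $u$ above with $u<s$ and $u\notin N^3(s)$. This
gives us the Gram matrix on $\cK_s\oplus\cM_s$. All of these spaces have
dimensions in $\Ord(k)$, so one elementary step yields the data for $s$.

Let $s$ be a leaf and $j\in\hat s$. Then $x_j=v+z$ is the minimizer of
\[
  |v+m_sz|_s^2+\bigl\|(\Xi_sv+Az-e_j)|_{\hat N^3(s)\cap J_j}\bigr\|^2
\]
over $v\in\cY_s$ and $z\in\bbbr^{\hat N^2(s)\cap J_j}$. After factorizing the
Gram matrix, this is a least squares problem of dimension $\Ord(k)$. Passing
from $j$ to $j+1$ adds one row and one column, so its QR factorization can be
updated in $\Ord(k^2)$ operations. The entire leaf costs $\Ord(k^3)$.

For every cluster $s$, the outer parts of the columns $j\in\hat s$ can be
written as $Y_sW_s^*$, and for leaves we have just computed $W_s$. If $T_s$
denotes the coordinates of $Y_s$ that belong to $\cY_{s^+}$, then
$W_{s^+}|_s=W_sT_s^*$, so $(W_s)_{s\in\ct}$ is a cluster basis. The blocks
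$(t,s)$ with $t<s$ that are admissible for $N^2$ are exactly those appearing
in $\cS_s$. For them, $X_{ts}=(Y_s|_t)W_s^*$, and the coordinates of $Y_s|_t$
in $\cQ_t$ have been computed. The inner parts for the leaves provide the
remaining blocks.
\end{proof}

\begin{theorem}[A priori estimate, LR]\label{th:apriori}
Let $A$ be an $\HH$-matrix of rank $k$ with $\|A\|\le1$. Assume
$\|A_J^{-1}\|\le\kappa$ and $\epsilon_k(A_J^{-1})\le\epsilon$ for all initial
segments $J$, where $\kappa$ is given and $56\,\Csp^2p^2\kappa\epsilon\le1$.
Let $A=LR$. In $\Ord(nk^2)$ operations, we can compute an upper triangular
$\HH$-matrix $X$ for $N^2$ and a lower triangular $\HH$-matrix $\widetilde L$
for $N^3$, both of rank $\Ord(k)$, such that
\[
  \max\{\|R^{-1}-X\|_F,\ \|L-\widetilde L\|_F\}
  \le22\,\Csp^2\sqrt n\,p^{3/2}\kappa^3\epsilon.
\]
\end{theorem}
\begin{proof}
For $X$, combine Lemmas~\ref{le:bases}, \ref{le:columns}
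and~\ref{le:condense}. Let $\widetilde L$ be the lower triangular part of the
exact product $AX$. Since $L=AR^{-1}$ is lower triangular, we have
$\|L-\widetilde L\|_F\le\|A(R^{-1}-X)\|_F\le\|R^{-1}-X\|_F$.
\end{proof}

Applied to $A^*$, the theorem also approximates $R^*D^{-1}$, where $D$ is the
diagonal of $R$. The diagonal of $X$ approximates $D^{-1}$.

\begin{remark}[The hypothesis]
Let $G$ and $H$ be matrices, and let $F_2(t)$ be the far field for $N^2$. Then
\[
  (GH)|_{F_2(t)\times t}=G|_{F_2(t)\times F(t)}H|_{F(t)\times t}
  +\sum_{r\in N(t)}G|_{F_2(t)\times r}H_{rt},
\]
and $F_2(t)\subseteq F(r)$ holds in the sum. Together with the transposed
equation, this shows that, measured with respect to $N^2$,
\[
  \epsilon_{(\Csp+1)k}(GH)
  \le(\Csp+1)\max\{\|G\|\,\epsilon_k(H),\ \|H\|\,\epsilon_k(G)\}.
\]
We have $A_J^{-1}=R^{-1}\chi_JL^{-1}+I-\chi_J$, as well as $L^{-1}=RA^{-1}$
and $R^{-1}=A^{-1}L$. Up to a constant factor in the rank and a refinement of
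the near field, the approximability required in Theorem~\ref{th:apriori}
therefore follows from that of $L^{-1}$ and $R^{-1}$, or from that of $L$, $R$
and $A^{-1}$.
\end{remark}

\begin{remark}[Limitations]
If only $L$ and $R$, but not $A^{-1}$, can be approximated,
Theorem~\ref{th:lr} covers the exact case and gives an a posteriori bound
otherwise. We have not proven an a priori bound in this situation. We also
have not analyzed rounding errors or implemented the algorithms, and the
hidden constants are high powers of $\Csp$.
\end{remark}

\end{document}
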